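# The lozenge waterfall is a Wigner crystal: universality and a proof of the barcode conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knizel and Petrov conjectured that $q$-Racah lozenge tilings of a large hexagon, at fixed $q$, converge locally to a two-periodic determinantal "barcode" process. We prove this conjecture, find the kernel in closed form, and determine the process at the edges of the waterfall. We also show that the phenomenon does not need integrability. For tilings in a general single-well field, with general boundary conditions, the waterfall converges to a limit that depends on only four local parameters. Its barcode is a determinantal one-dimensional Coulomb gas. At slope $\rho$, the barcode is invariant under a shift by $k$ exactly when $k\rho\in\mathbb Z$.

## 1. Introduction and results

### 1.1 What was known

For uniform lozenge tilings, Aggarwal [A] proved that bulk local limits are universal. Borodin, Gorin and Rains [BGR] introduced the $q$-Racah weights and observed, in simulations at fixed $q$, a different phase, the *waterfall*.

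The best rigorous result on this phase is due to Knizel and Petrov [KP]. They proved a law of large numbers, with exponential concentration, for the $q$-Racah hexagon. They conjectured a local limit in the waterfall, with a kernel defined by regularizing a divergent series [KP, Conjecture 1.5]. They also left open the process at the edge of the waterfall, the decay of correlations, the size of height fluctuations, and the "thin waterfall".

Nikitin [N] has since obtained a fixed-$q$ edge limit for a different model, the $q$-Krawtchouk ensemble. To my knowledge, even the existence of the barcode limit was open. We answer these questions and prove a universality theorem for the waterfall.

### 1.2 Setting

A *walk* is an integer-valued function of integer time with increments in $\{0,1\}$. A lozenge tiling is a family of walks $x_1(t)<\dots<x_N(t)$. Flat steps are square lozenges, up steps are vertical lozenges, and empty sites are horizontal lozenges. Put $v_i=x_i-i+1$, so that $v_1\le\dots\le v_N$.

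A *model* consists of a finite time interval, potentials $U_t:\mathbb Z\to\mathbb R$, and constraints $\underline v_i(t)\le v_i(t)\le\overline v_i(t)$. The bounds may be infinite, and at least one trajectory must be allowed. Allowed trajectories have probability proportional to
$$\exp\Big(-\sum_{t,i}U_t(x_i(t))\Big).$$
Equivalently, a horizontal lozenge at $(t,x)$ has weight $e^{U_t(x)}$.

A *state* is a triple $(y,\lambda,\nu)$, where $y\in\mathbb Z$ and $\lambda,\nu$ are partitions. For large $N$ it encodes the configuration
$$v_i=y+\lambda_{N+1-i}-\nu_i .$$
This is a packed block at position $y$ with excitations at its two edges. A sequence of states is *admissible* if $y_t$, $y_t+\lambda_i^t$ and $y_t-\nu_i^t$ are walks for every $i$.

Fix $a,b>0$, $0<\rho<1$ and $\theta\in\mathbb R$. Let $W_n$ be the probability measure on admissible sequences on $[-n,n]$ with weights
$$\prod_t\exp\Big(-\frac{a+b}2Y_t^2-a|\lambda^t|-b|\nu^t|\Big),\qquad Y_t=y_t-\rho t-\theta. \tag{1}$$

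### 1.3 Universality

Consider a sequence of models with $N\to\infty$ whose time intervals eventually contain every integer. Suppose there are walks $m$ with $m_0=0$, and constants $c_0>0$, $\epsilon\in(0,\frac12)$ and $\Lambda\in\mathbb N$ independent of $N$, such that the following hold.

**(H1) Nondegenerate slope.** $1\le m_{t+\Lambda}-m_t\le\Lambda-1$.

**(H2) Single well.** Each $U_t$ is $\Lambda$-Lipschitz, and $|U_t(m_t)|,|U_t(m_t+N)|\le\Lambda$. Its increments are at most $-c_0$ on $(-\infty,m_t]$ and at least $c_0$ on $[m_t+N,\infty)$. In between,
$$U_t(x)\le\Lambda-c_0\min(x-m_t,\ m_t+N-x).$$

**(H3) Local forces.** For fixed $t,x$,
$$U_t(N+x)\to a(x+\tfrac12-\rho t-\theta),\qquad U_t(x)\to-b(x+\tfrac12-\rho t-\theta).$$

**(H4) The boundary does not block the well.** For some $R=R_N\to\infty$ and all $i,t$,
$$\underline v_i(t)\le\max(\epsilon t,(1-\epsilon)t)-R,\qquad \overline v_i(t)\ge\min(\epsilon t,(1-\epsilon)t)+R .$$

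With $\epsilon=R=0$, condition (H4) is necessary for the configuration $v_i(0)\equiv0$ to be possible at all.

**Theorem 1.** *The measures $W_n$ converge on finite time windows to a probability measure $W=W(a,b,\rho,\theta)$. Under (H1)–(H4), the paths converge to $W$. That is, for every admissible sequence $\omega$ on a finite window, the probability that the paths on that window are those encoded by $\omega$ tends to $W(\omega)$.*

This is convergence in total variation of entire vertical slices.

For example, take $U_t(x)=NV\big(t/N,(x+\frac12-\theta)/N\big)$ for $|t|\le CN$, where $V(\tau,\xi)$ is $C^1$, Lipschitz, and strictly convex in $\xi$. Suppose $V(\tau,g(\tau))=V(\tau,g(\tau)+1)$, with $g(0)=0$ and $0<g'<1$. After subtracting a function of time, (H1)–(H3) hold with
$$a=\partial_\xi V(0,1),\qquad b=-\partial_\xi V(0,0),\qquad\rho=g'(0).$$
So every parameter value occurs.

The domain may also contain other paths. Let $\mathcal D\subset\{|t|\le CN\}$ be a finite simply connected union of lozenges from a tiling of the plane, whose paths are numbered consecutively. The retilings of $\mathcal D$ are the path families lying between a minimal one, $x^{\min}$, and a maximal one, $x^{\max}$.

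**Corollary.** *Assume (H1)–(H3) for $|t|\le CN$. Suppose that, for a fixed $\eta>0$, at time $0$,*
$$x_0^{\max}\le-\eta N,\quad x_1^{\max}\ge\eta N,\quad x_N^{\min}\le(1-\eta)N,\quad x_{N+1}^{\min}\ge(1+\eta)N.$$
*(Conditions on nonexistent paths are omitted.) Then paths $1,\dots,N$ of the random tiling of $\mathcal D$ converge to $W$.*

### 1.4 The limit

The *barcode* is $\mathcal B=\{t:y_t-y_{t-1}=1\}$. Put $z_j=\frac12+(j-\frac12-\theta)/\rho$.

**Theorem 2.** *Under $W$ the following hold, for some $c,C>0$.*

**(a)** *$\sup_t\mathbb Ee^{cY_t^2}<\infty$. If $F,G$ are bounded by $1$ and depend on times $\le s$ and $\ge t$ respectively, then $|\operatorname{Cov}(F,G)|\le Ce^{-c(t-s)}$.*

**(b)** *$\mathcal B$ is the limit, as $n\to\infty$, of the gas of integers $s_{-n}<\dots<s_n$ with weights*
$$\prod_{i<j}\sinh\frac{a(s_j-s_i)}2\,\sinh\frac{b(s_j-s_i)}2\ \prod_ie^{-(a+b)\rho(s_i-z_0)^2/2}. \tag{2}$$

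**(c)** *$\mathcal B$ is determinantal. If $a=b$, a kernel is the orthogonal projection of $\ell^2(\mathbb Z)$ onto the closed span of the Gaussians $e^{-a\rho(s-z_j)^2/2}$, $j\in\mathbb Z$.*

**(d)** *The law of $\mathcal B$ is invariant under the shift by $k$ if and only if $k\rho\in\mathbb Z$.*

The pair potential in (2) is asymptotically linear, so (2) is a one-dimensional Coulomb gas in a neutralizing background. The period two observed in [KP] is thus Wigner crystallization at density $\frac12$.

### 1.5 The $q$-Racah hexagon

Fix $q\in(0,1)$ and write the $q$-Racah parameter as $\kappa=\mathbf iq^\alpha$. The model of [KP] has $0\le t\le T$, $v_i(0)=0$, $v_i(T)=S$, and
$$e^{U_t(x)}=w(u):=q^u+q^{-u},\qquad u=x+\alpha-\tfrac12(t+S-1).$$
The waterfall lies between $t_l=|N-S|$ and $t_r=\min(N+S,\,2T-N-S)$. Define
$$\Theta(u)=\sum_{k\in\mathbb Z}(-1)^kq^{(u+k)^2},\qquad\vartheta_t=\Theta(\alpha+\tfrac t2),$$
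$$H=\sum_{u\in\alpha+\frac12\mathbb Z}q^{2u^2-u},\qquad C_*=\frac{q^{-1/4}}{H\,(q;q)_\infty^3},$$
$$\mathsf A(x)=\frac{q^{-x/2}}{\sqrt{H\,(q;q)_\infty}}\sum_{k\ge0}\frac{(-1)^kq^{(x+k)^2}}{(q;q)_k}.$$

**Theorem 3.** **(i)** *For every hexagon and every integer $r\ge0$, the law of all paths on $[t_l+r,\,t_r-r]$ is within total variation distance $C(q,\alpha)\,q^{r/2}$ of the explicit Markov chain $\mathbb Q_N$ defined in (11).*

*Now let $t_0-t_l\to\infty$ and $t_r-t_0\to\infty$, with $t_0+S+N$ even.*

**(ii)** *Suppose $N/2-|x-(t_0+S)/2|\to\infty$. The set of $t$ for which a path takes the flat step $(t_0+t-1,x)\to(t_0+t,x)$ converges to the determinantal process with kernel*
$$\mathcal K(s,t)=C_*\,\frac{q^{(s-t)/4}\vartheta_{s+1}\vartheta_t-q^{(t-s)/4}\vartheta_s\vartheta_{t+1}}{q^{(s-t)/2}-q^{(t-s)/2}}\ \ (s\ne t),\qquad\mathcal K(t,t)=\frac{1+C_*\vartheta_t\vartheta_{t+1}}2. \tag{3}$$
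*The regularized series [KP, (1.8)] converges to $\mathcal K$, and Conjecture 1.5 of [KP] holds.*

**(iii)** *For $\sigma=\pm1$ and $x\in\sigma\alpha+\frac{t+1}2+\mathbb Z$, call $(\sigma,t,x)$ occupied if a path is at $u=\sigma(N/2+x)$ at time $t_0+t$. These points converge to the determinantal process whose kernel, between $(\sigma,s,x)$ and $(\sigma',t,x')$, is*
$$\sum_{j\in\mathbb Z}\big(\mathbf 1_{j\ge1}-\mathbf 1_{s<t}\big)(\sigma\sigma')^jq^{j(s-t)/2}\,\mathsf A(x+\tfrac j2)\,\mathsf A(x'+\tfrac j2). \tag{4}$$

The parity condition only fixes the origin of time. No proportionality of the sides is assumed, so thin waterfalls are included. For $q=1/3$ and $\kappa=2\mathbf i$, formula (3) gives $\mathcal K(0,0)\approx0.43592$ and $\mathcal K(6,1)\approx0.01901$, matching the tables in [KP].

**Credit and scope.** Forrester [F] found theta-function and Ramanujan-function kernels for the continuous version of (2) with $a=b$; see [TK] for biorthogonal versions. A kernel of the same shape as (3) appears in [CGO], and asymptotics of the kind used in §4 appear in [I]. The idea behind Theorem 2(d) is from [AGL]. The tools in §2 are classical: a Peierls estimate, an exchange coupling, and monotonicity.

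We do not treat the endpoints $t_l,t_r$. We also do not address the auxiliary prediction in [KP, §7.3] that entries of the finite inverse Kasteleyn matrix converge in a particular gauge.

## 2. Proof of Theorem 1

### 2.1 Grounded models

Given a walk $m$, let $I_t=\{m_t,\dots,m_t+N-1\}$. Let $d_t(x)\ge1$ be the distance from $x$ to $I_t$ if $x\notin I_t$, and to $\mathbb Z\setminus I_t$ otherwise. Each value is taken at most four times.

A *defect* is an occupied site outside $I_t$ or an empty site inside it. Put $\varepsilon_t=U_t$ outside $I_t$ and $\varepsilon_t=-U_t$ inside, and set
$$E_t=\sum_{\text{defects}}\varepsilon_t(x),\qquad D_t=\sum_{\text{defects}}d_t(x).$$
The weight of a trajectory is proportional to $e^{-\sum_tE_t}$. Call time $t$ *clean* if $D_t=0$.

A model is *grounded* if $m$ satisfies (H1), the trajectory $v_i\equiv m$ is allowed, and
$$c_0d_t(x)-3\Lambda\le\varepsilon_t(x)\le3\Lambda d_t(x). \tag{5}$$
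Note that (H2) implies $c_0\le\Lambda$ and (5). Summing over all configurations on one slice, (5) gives
$$\sum e^{-E_t+c_0D_t/2}\le Z:=\prod_{d\ge1}\big(1+e^{3\Lambda-c_0d/2}\big)^4. \tag{6}$$
The next three lemmas concern grounded models. Their constants do not depend on $N$, the time interval, or the constraints.

**Lemma 4.** *For each integer $L\ge1$ there is $\delta(L)>0$ with the following property. An allowed trajectory with $D_s,D_{s'}\le L$ can be modified on $(s,s')$ into an allowed trajectory satisfying $\exp(-\sum_{s<r<s'}E_r)\ge\delta(L)$, for which every $r\in[s+L\Lambda,\,s'-L\Lambda]$ is clean. Either endpoint may lie one step outside the time interval, in which case no condition is imposed there.*

*Proof.* If $D_r\le L$, then
$$|v_i(r)-m_r|\le L\ \text{ for all } i,\qquad v_i(r)\text{ is constant for }2L<i\le N-2L. \tag{7}$$
The first claim follows by considering the two extreme particles. The second holds because the middle $N-2L$ sites of $I_r$ are occupied. Conversely, (7) forces every defect to have $d_r\le3L$, so $D_r\le36L^2$.

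Define
$$\ell_i(r)=\max\{v_i(s),\,v_i(s')-(s'-r)\},\qquad h_i(r)=\min\{v_i(s)+r-s,\,v_i(s')\},$$
omitting terms that refer to an outside endpoint. Then $\ell_i\le v_i\le h_i$.

Let $\tilde v_i$ be the median of $\ell_i$, $m$ and $h_i$. These are ordered walks with the required endpoints. They satisfy the constraints because $\tilde v_i(r)$ lies between $v_i(r)$ and $m_r$.

Since $\ell_i\le m+L$ and $h_i\ge m-L$, the new trajectory satisfies (7) on all of $(s,s')$. By (H1), $\ell_i\le m\le h_i$ at distance at least $L\Lambda$ from both endpoints, so those times are clean. At most $2L\Lambda$ times remain, each with $E_r\le108\Lambda L^2$. ∎

**Lemma 5.** *For every time interval $J$, we have $\mathbb E\exp\big(\frac{c_0}2\sum_{t\in J}D_t\big)\le CZ^{|J|}$.*

*Proof.* Choose $L$ with $Ze^{-c_0L/2}\le\frac12$. Let $\tau$ be the last time before $J$, and $\tau'$ the first time after $J$, with $D\le L$. If there is no such time, use the time just outside the model.

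Fix $s,s'$, and let $j$ be the number of times in $(s,s')\setminus J$. Condition on configurations at $s,s'$ with $D\le L$. By Lemma 4, the partition function between them is at least $\delta(L)$. Hence (6) gives
$$\mathbb E\Big[e^{\frac{c_0}2\sum_JD_t};\ \tau=s,\ \tau'=s'\Big]\le e^{-c_0Lj/2}\,\delta(L)^{-1}Z^{|J|+j}\le2^{-j}\delta(L)^{-1}Z^{|J|}.$$
Now sum over $s,s'$. ∎

**Lemma 6.** *Two independent grounded models have a common clean time in a given interval $J$ of $n$ times with probability at least $1-Ce^{-cn}$.*

*Proof.* By Lemma 5, for a sufficiently large fixed integer $L$, we have $\sum_J(D_t+D'_t)\le Ln/8$ outside an event of probability $Ce^{-n}$. Then at most $n/8$ times have $D_t+D_t'>L$.

Put $\ell=2L\Lambda$, and assume $n\ge4\ell$. Call $[t,t+\ell]\subset J$ good if $D+D'\le L$ at both ends. There are at least $n/2$ good intervals. So some residue class modulo $\ell$ contains the left ends of at least $n/(2\ell)$ of them.

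Fix a class and condition on both configurations at all its times. The pieces in between are independent. By Lemma 4 and (6), each good piece has a common clean midpoint with probability at least $p=\delta(L)^2Z^{-2\ell}$. The failure probability is therefore at most $Ce^{-n}+\ell(1-p)^{n/(2\ell)}$. ∎

### 2.2 Convergence of grounded models

Consider grounded models $P_N$ satisfying $m_0=0$, (H3) and (H4). Let $P_N^n$ be the model with the same potentials and constraints on the time interval $[-n,n]$ only.

Sample the two independently. With probability at least $1-Ce^{-c(n-k)}$, they have common clean times in both $[-n,-k]$ and $[k,n]$. On this event, exchange the trajectories between the first and last common clean times in $[-n,n]$. This is a measure-preserving involution. Thus
$$\big\|P_N|_{[-k,k]}-P_N^n|_{[-k,k]}\big\|_{TV}\le Ce^{-c(n-k)}. \tag{8}$$

Fix $n$ and let $N\to\infty$. By (H4), a fixed sequence of states is eventually allowed if and only if it is admissible. By (H3), moving a packed block from $y$ to $y+1$ costs
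$$U_t(y+N)-U_t(y)\to(a+b)(y+\tfrac12-\rho t-\theta).$$
Adding a box to $\lambda$ or $\nu$ costs $a+o(1)$ or $b+o(1)$, respectively. So ratios of probabilities converge to the ratios of the weights (1).

By (7), the trajectories with $\sum D_t\le L$ are encoded by a finite set of sequences that does not depend on $N$. Lemma 5 therefore gives tightness, and $P_N^n\to W_n$.

Now (8) shows that $W_n|_{[-k,k]}$ is Cauchy and that $P_N$ converges to its limit. A sequence $P_N$ exists for every choice of parameters: take $m_t=\lfloor\rho t\rfloor$, no constraints, and
$$U_t(x)=\max\big\{a(x-N+\tfrac12-\rho t-\theta),\ -b(x+\tfrac12-\rho t-\theta)\big\}. \tag{9}$$
This constructs $W$.

### 2.3 General boundary conditions

Assume (H1)–(H4), and enlarge $\Lambda$ so that $\Lambda\ge1/\epsilon$. We dominate the model by a grounded one. Put
$$f_t=\max\big\{m_t,\ \lceil\max(\epsilon t,(1-\epsilon)t)-R\rceil\big\}.$$
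This walk satisfies (H1), lies above every $\underline v_i$, and equals $m$ for $|t|\le R$. Set $U_t^+=U_t$ when $f_t=m_t$, and otherwise set
$$U_t^+(x)=\max\{U_t(x)-U_t(f_t+N),\ -\Lambda(x-f_t)\}.$$

We check (5) for $U^+$ and $f$ in the second case, dropping the index $t$. For $f\le x\le f+N$,
$$U(f+N)-U(x)\ge c_0\min(x-f,\ f+N-x)-2\Lambda.$$
If $x\ge m+N$, this follows from the bound on increments. Otherwise, add $U(f+N)\ge c_0(f-m)-\Lambda$ to the last inequality of (H2).

Together with the Lipschitz bound, this gives (5) inside the band. Taking $x=f$ also gives $\Lambda d\le U^+\le\Lambda d+2\Lambda$ below the band. Above the band, $c_0(d-1)\le U^+\le\Lambda d$.

Let $P^+$ be the model with potentials $U^+$, the original lower constraints, and no upper constraints. It is grounded, and it converges to $W$ by §2.2.

The function $U_t^+-U_t$ is nonincreasing, because $U_t$ is $\Lambda$-Lipschitz. Hence the original law $P$ satisfies
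$$P^+(v\vee v')\,P(v\wedge v')\ge P^+(v)\,P(v').$$
By Holley's inequality [H], this condition implies that $P^+$ stochastically dominates $P$. (Apply it on finite truncations and pass to the limit.) The symmetric construction gives a model $P^-$ that is dominated by $P$ and also converges to $W$.

Couple the three models so that $v^-\le v\le v^+$, and restrict to a finite window. For a fixed admissible $\omega$,
$$\mathbb P(v^+=\omega,\ v^-\ne\omega)\le\mathbb P(v^+\ge\omega)-\mathbb P(v^-\ge\omega)\to0,$$
since the total variation distance between the two restricted laws tends to zero. Thus $\liminf P(\omega)\ge W(\omega)$ for every $\omega$. As $W$ is a probability measure, Theorem 1 follows. ∎

*Proof of the Corollary.* Condition on all other paths. The remaining constraints are
$$\max(v_i^{\min},v_0)\le v_i\le\min(v_i^{\max},v_{N+1}).$$
These bounds are walks. At time $0$, the lower ones are at most $1-\eta N$ and the upper ones are at least $\eta N$. So (H4) holds with $R=\eta N/3$ and a small fixed $\epsilon$. Theorem 1 applies to every sequence of conditionings, and hence uniformly over them. ∎

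## 3. Proof of Theorem 2

**(a)** Use the models (9). If the middle particles are displaced from $m_t$ by $k$, there are defects at $|k|$ distinct distances. So $D_t\ge(y_t-m_t)^2/2$ for each fixed state and large $N$. Lemma 5 and Fatou's lemma give the moment bound.

For independent copies $X,X'$, write $\operatorname{Cov}(F,G)=\mathbb E[F(X)(G(X)-G(X'))]$. Exchanging the copies after their first common clean time in $[s,t]$ changes the sign of the integrand. Lemma 6 gives the covariance bound. It passes to $W$ for cylinder functions, and then to all bounded functions by approximation.

**Bridges.** Condition $W_M$ on given values $y_{\pm M}$ and on empty partitions at times $\pm M$. We use two choices:

- (A) $y_{\pm M}=\lfloor\pm\rho M\rfloor$.
- (B) $y_{-M}=-n-1$, $y_M=n$ and $M=\lceil4n/\rho\rceil$.

Each bridge is the $N\to\infty$ limit of (9) with pinned ends, and both pinnings satisfy (H4). Applying Theorem 1 with $N$ growing fast enough in $M$, we see that both bridges converge to $W$. In case (A) the pinned models are grounded, so the moment bound of (a) holds uniformly in $M$.

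Given $y$, the partition $\lambda$ gains a vertical strip at each flat step and loses one at each up step. The partition $\nu$ does the opposite. The product formula for skew plane partitions [OR] evaluates both sums:
$$\sum_\lambda e^{-a\sum_t|\lambda^t|}=\prod_{\substack{r<s\\ r\notin\mathcal B,\ s\in\mathcal B}}\frac1{1-e^{-a(s-r)}},\qquad\sum_\nu e^{-b\sum_t|\nu^t|}=\prod_{\substack{s<r\\ s\in\mathcal B,\ r\notin\mathcal B}}\frac1{1-e^{-b(r-s)}},$$
where $r,s\in(-M,M]$.

Let $s_j$ be the time at which $y$ steps from $j-1$ to $j$. Then
$$\sum_tY_t^2=\text{const}+\rho\sum_j(s_j-z_j)^2,$$
because $s_j\mapsto s_j+1$ changes both sides by $2(\rho s_j+\theta+\frac12-j)$. The Vandermonde formula gives
$$\Delta_a(\mathcal B):=\det\big[e^{-a\rho(s_i-z_j)^2/2}\big]=\prod_je^{-a\rho(s_j-z_j)^2/2}\prod_{i<j}\big(1-e^{-a(s_j-s_i)}\big).$$
Write each product over $r\notin\mathcal B$ as the product over all $r$ divided by the product over $r\in\mathcal B$. The barcode of the bridge then has weight proportional to
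$$\Delta_a(\mathcal B)\,\Delta_b(\mathcal B)\prod_j\zeta_M(s_j),\qquad\zeta_M(s)=(e^{-a(M+s)};e^{-a})_\infty\,(e^{-b(M-s+1)};e^{-b})_\infty. \tag{10}$$
Here $0\le\zeta_M\le1$, and $\zeta_M$ vanishes outside $(-M,M]$.

**(b)** Take bridge (B). By the Vandermonde formula, $\Delta_a\Delta_b$ is proportional to (2). Its total mass is at least $C^{-n}$, as the configuration $s_j=\lfloor z_j\rfloor$ shows. Configurations with some $|s_j|>M/2$ have mass at most $C^ne^{-cn^2}$. On all other configurations, $\prod_j\zeta_M(s_j)=1-O(ne^{-cn})$. So (2) and (10) have the same limit.

**(c)** For $a=b$, the weight $\Delta_a^2$ defines the determinantal process of the projection onto the span of the Gaussians with $|j|\le n$. These projections increase strongly to the stated one.

For general $a,b$, take bridge (A). Put
$$\phi_j(s)=e^{-a\rho(s-z_j)^2/2},\qquad\chi_j(s)=\zeta_M(s)e^{-b\rho(s-z_j)^2/2},\qquad G_{kj}=\sum_r\chi_k(r)\phi_j(r).$$
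The biorthogonal ensemble (10) is determinantal with kernel $K_M(s,t)=\sum_{j,k}\phi_j(s)(G^{-1})_{jk}\chi_k(t)$ [B, §4].

In the Cauchy–Binet expansion of $\det G$, replace each $\phi_j(t)$ by $\phi_j(t)+h\phi_j(s)$ and differentiate at $h=0$. This gives
$$K_M(s,t)=\mathbb E\Big[\mathbf 1_{t\in\mathcal B}\,\frac{\Delta_a(\mathcal B^{t\to s})}{\Delta_a(\mathcal B)}\Big],$$
where the row indexed by $t$ is replaced by the row indexed by $s$.

If the numerator is nonzero, this move changes $|s-t|$ of the $Y_r$ by one. Each of them satisfies $|Y_r|\le|Y_t|+|s-t|$. The product formula for $\Delta_a$ bounds the absolute value of the ratio by
$$(e^{-a};e^{-a})_\infty^{-2}\exp\big(a|s-t|(|Y_t|+|s-t|+1)\big).$$
By the moment bound, $K_M(s,t)$ is bounded in $M$ for each pair $s,t$. Any pointwise subsequential limit is a kernel for $\mathcal B$.

**(d)** If $k\rho\in\mathbb Z$, the shift $(t,x)\mapsto(t+k,x+k\rho)$ preserves (9) and only moves its time interval. Theorem 1 gives invariance.

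Conversely, let $\bar y_t=y_t-\mathbb Ey_t$. By (a) and truncation, $\operatorname{Cov}(y_s,y_t)\to0$ uniformly as $|s-t|\to\infty$. Therefore
$$\bar y_t=\lim_{n\to\infty}\frac1n\sum_{j=1}^n(\bar y_t-\bar y_{t+j})\quad\text{in }L^2.$$
The right side involves only centered counts of barcode points.

If $\mathcal B$ is invariant under the shift by $k$, then $\bar y_k$ and $\bar y_0$ have the same law. They take values in $\mathbb Z-\mathbb Ey_k$ and $\mathbb Z-\mathbb Ey_0$, so $\mathbb E(y_k-y_0)\in\mathbb Z$. Finally,
$$n\,\mathbb E(y_k-y_0)=\mathbb E(y_{nk}-y_0)=nk\rho+O(1),$$
so this integer equals $k\rho$. ∎

## 4. Proof of Theorem 3

Constants now depend only on $q$ and $\alpha$. In the coordinate $u$, the paths make steps $\pm\frac12$, and each visited site has weight $1/w(u)$. This does not depend on time, so we diagonalize a single transfer operator. Let $\mathbb L_t$ be the lattice of values of $u$ at time $t$.

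### 4.1 The transfer operator

Let $Af(u)=f(u+\frac12)+f(u-\frac12)$ and $\mathsf T=w^{-1/2}Aw^{-1/2}$. Define
$$\psi_n(u)=\sum_{k=0}^n(-1)^k\binom nk_q\,q^{(u-n/2+k)^2},\qquad e_n=\Big(\frac{q^{n/2}\,w}{H\,(q;q)_n}\Big)^{1/2}\psi_n,\qquad\gamma_n=q^{(2n+1)/4}.$$
The function $q^{-u^2-n^2/4}\psi_n(u)$ is the monic continuous $q^{-1}$-Hermite polynomial of degree $n$ in $\mu=q^{-u}-q^u$. These functions also appear in [KP, Appendix A].

With $g_k(u)=q^{(u-n/2+k)^2}$, completing the square gives
$$(A-\gamma_nw)g_k(u)=(1-q^{n-k})\,g_{k+1}(u-\tfrac12)+(1-q^k)\,g_k(u-\tfrac12).$$
The sum defining $\psi_n$ telescopes, so $\mathsf Te_n=\gamma_ne_n$. The $e_n$ are therefore orthogonal in $\ell^2(\mathbb L_t)$, being eigenfunctions of $\mathsf T^2$ with distinct eigenvalues.

The $q$-Mehler formula [IM, Theorem 2.1] states that, for $|z|<1$,
$$\sum_{n\ge0}\frac{\psi_n(u)\psi_n(v)}{(q;q)_n}z^n=q^{u^2+v^2}\frac{(-zq^{\frac12+u+v},-zq^{\frac12-u-v},zq^{\frac12+u-v},zq^{\frac12-u+v};q)_\infty}{(z^2;q)_\infty}.$$
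Jacobi's triple product gives $H=q^{2u^2-u}(q,-q^{2u},-q^{1-2u};q)_\infty$ for $u\in\alpha+\frac12\mathbb Z$.

Taking $z=q^{1/2}$ yields $\sum_ne_n(u)e_n(v)=\mathbf 1_{u=v}$ on $\mathbb L_t$. So the $e_n$ form an orthonormal basis. Taking instead $v=u+\frac12$ and $z\uparrow1$ yields
$$\lim_{z\uparrow1}\sum_{n\ge0}z^n\,\frac{q^{-1/4}\psi_n(u)\psi_n(u+\frac12)}{H\,(q;q)_n}=\frac12. \tag{$*$}$$

Define $\mathbb Q_N$ on $[t_1,t_2]$ by
$$\det[e_{n}(u_i(t_1))]\ \prod_{t=t_1}^{t_2-1}\frac{\det[\mathsf T(u_i(t),u_j(t+1))]}{\gamma_0\cdots\gamma_{N-1}}\ \det[e_n(u_i(t_2))], \tag{11}$$
where $0\le n<N$. The outer determinants are positive multiples of Vandermonde determinants in $\mu$. By Cauchy–Binet, these are consistent probability measures.

The Eynard–Mehta theorem [B, §4] says that such a product of determinants defines a determinantal process. Here its kernel is
$$K_N(s,u;t,v)=\sum_{n<N}\gamma_n^{t-s}e_n(u)e_n(v)-\mathbf 1_{s<t}\mathsf T^{t-s}(u,v)=\sum_{n\ge0}(\mathbf 1_{n<N}-\mathbf 1_{s<t})\gamma_n^{t-s}e_n(u)e_n(v). \tag{12}$$

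Since $\binom nk_q\le1/(q;q)_\infty$, we have
$$e_n(u)^2\le Cq^{2x_+^2-x},\qquad x=|u|-n/2,\quad x_+=\max(x,0). \tag{13}$$
Let $\varrho(u)=\sum_{n<N}e_n(u)^2$ be the one-point function. Summing (13) gives, now with $x=|u|-N/2$,
$$\varrho(u)\le Cq^{2x_+^2},\qquad1-\varrho(u)\le Cq^{-x}. \tag{14}$$

### 4.2 Proof of (i)

Set
$$G_{\beta,\beta'}(u)=(q^{\beta-u},-q^{\beta+u},q^{\beta'+u},-q^{\beta'-u};q)_\infty .$$
Let $\mathcal V_{\beta,\beta'}$ be the space of functions $q^{u^2}G_{\beta,\beta'}\,p$, where $p$ is a polynomial in $\mu$ of degree less than $N$. We claim that
$$w^{-1}A\,\mathcal V_{\beta,\beta'}\subset\mathcal V_{\beta+\frac12,\beta'+\frac12}.$$

Regard $p$ as a Laurent polynomial in $z=q^{-u}$ with $p(z)=p(-1/z)$. Shifting the Pochhammer symbols gives
$$w^{-1}A\big(q^{u^2}G_{\beta,\beta'}\,p\big)=q^{u^2+\frac14}\,G_{\beta+\frac12,\beta'+\frac12}\ \frac{\Phi(z)-\Phi(-1/z)}{z+1/z},$$
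where
$$\Phi(z)=z^{-1}(1-q^{\beta-\frac12}z)(1+q^{\beta'-\frac12}z)\,p(q^{-1/2}z).$$
The numerator vanishes at $z=\pm\mathbf i$. So the quotient is a Laurent polynomial, invariant under $z\mapsto-1/z$, of degree at most that of $p$. This proves the claim.

At time $0$, take $\beta$ and $-\beta'$ to be the sites just above and just below the initial block. On $\mathbb L_0$, the function $G_{\beta,\beta'}$ is supported exactly on that block. Hence $\mathcal V_{\beta,\beta'}$ consists of all functions supported there.

By the claim and the Lindström–Gessel–Viennot lemma, the total weight of paths from the initial block to $u_1,\dots,u_N$ at time $t$ is
$$\text{const}\cdot\det[\psi_n(u_i)]\prod_iG_{\beta,\beta'}(u_i),$$
where now
$$\beta-\tfrac N2=\tfrac{t+N-S+1}2+\alpha,\qquad\beta'-\tfrac N2=\tfrac{t+S-N+1}2-\alpha.$$
The same formula holds for paths running back from the final block, with
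$$\beta-\tfrac N2=\tfrac{N+S-t+1}2+\alpha,\qquad\beta'-\tfrac N2=\tfrac{2T-N-S-t+1}2-\alpha.$$

Take $t_1=t_l+r$ and $t_2=t_r-r$. The hexagon law on $[t_1,t_2]$ thus has density proportional to $\Gamma_1\Gamma_2$ with respect to $\mathbb Q_N$. Here $\Gamma_k=\prod_iG(u_i(t_k))$, and in both factors
$$\beta,\beta'\ge N/2+\ell,\qquad\ell=r/2-|\alpha|.$$
We may assume $\ell\ge0$.

Put $x=|u|-N/2$. If $x\le\ell$, all four Pochhammer arguments have modulus at most $q^{\ell-x}\le1$, so $|G-1|\le Cq^{\ell-x}$.

Suppose $x>\ell$. The first and third symbols lie in $[0,1]$, because $\beta-u$ and $\beta'+u$ are integers. One of the other two is bounded, and the last is at most $(-q^{-x};q)_\infty\le Cq^{-x(x+1)/2}$. In either case,
$$|G(u)-1|\le Cq^{\ell-x-x_+(x_++1)/2}.$$
By (14), $M_j:=\sum_u|G(u)-1|^j\varrho(u)\le Cq^{j\ell}$ for $j=1,2$.

Hadamard's inequality bounds the fixed-time correlation functions by $\prod\varrho(u_i)$, which are those of a Poisson process. Expand $\big(\prod_i(1+|G(u_i)-1|)-1\big)^2$ into nonnegative terms and compare with that process. We obtain
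$$\mathbb E(\Gamma_k-1)^2\le e^{2M_1+M_2}-2e^{M_1}+1\le Cq^{2\ell}.$$
Cauchy–Schwarz gives $\mathbb E|\Gamma_1\Gamma_2-1|\le Cq^\ell$. Normalizing the density at most doubles this bound. This proves (i). ∎

In particular, by (14), the probability that any path leaves $|u|\le N/2+k$ during the whole window is at most $Cq^{r/2}+CTq^{2k^2}$. So height fluctuations are $O(\sqrt{\log T})$ uniformly over the window. This confirms the prediction in [KP] that they grow more slowly than any power.

### 4.3 Proof of (iii)

By (i), it suffices to work with $\mathbb Q_N$. Note that $N\to\infty$, since $t_r-t_l\le2N$. The definition of $e_n$ gives
$$\sigma^{N-j}e_{N-j}\big(\sigma(N/2+x)\big)\to\mathsf A(x+j/2).$$
In (12), put $n=N-j$ and remove the factor $(\sigma\sigma')^N\gamma_N^{t-s}$, which does not affect correlation determinants. By (13), dominated convergence gives (4). ∎

### 4.4 Proof of (ii)

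Measure time from $t_0$. By (14), with probability tending to one, the slices in a fixed time window have no empty site between the given horizontal line and the center $u=0$. Paths with no empty site between them take equal steps.

We may therefore use the horizontal line $u_t=u_0-t/2$, where $u_0=\alpha+\frac12$ for even $N$ and $u_0=\alpha$ for odd $N$.

Factor each $\mathsf T$ through an intermediate layer whose sites are the possible steps, and apply the Eynard–Mehta theorem. The steps $u_{t-1}\to u_t$ form a determinantal process with kernel
$$\mathsf T(u_{t-1},u_t)\sum_{n\ge0}(\mathbf 1_{n<N}-\mathbf 1_{s<t})\,\gamma_n^{t-1-s}e_n(u_s)e_n(u_{t-1}).$$
Put $d=s-t$ and multiply by the gauge factor $(-q^{N/2})^d\sqrt{w(u_t)/w(u_s)}$. The kernel becomes
$$B_N(s,t)=(-1)^d\sum_{j\ge-N}(\mathbf 1_{j<0}-\mathbf 1_{d<0})\,q^{-(2j+1)d/4}\,p_{N+j},\qquad p_n=\frac{q^{-1/4}\psi_n(u_s)\psi_n(u_{t-1})}{H\,(q;q)_n}.$$

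We have $\binom nk_q=(q;q)_\infty^{-1}+O(q^{\min(k,n-k)})$ for every $k\in\mathbb Z$. Hence, for bounded $u$,
$$\psi_n(u)=\frac{\Theta(u-n/2)}{(q;q)_\infty}+O(q^{n/2}). \tag{15}$$
Also $\Theta(u+1)=-\Theta(u)$, so $\vartheta_{t+2}=-\vartheta_t$. It follows that the $p_n$ are bounded and
$$(-1)^dp_{N+j}\to-C_*\vartheta_{s+j+1}\vartheta_{t+j}.$$
The product $\vartheta_{s+j+1}\vartheta_{t+j}$ equals $\vartheta_{s+1}\vartheta_t$ for even $j$, and $-\vartheta_s\vartheta_{t+1}$ for odd $j$.

For $d<0$, dominated convergence gives
$$B_N(s,t)\to C_*\,\frac{q^{-d/4}\vartheta_{s+1}\vartheta_t-q^{-3d/4}\vartheta_s\vartheta_{t+1}}{1-q^{-d}}=\mathcal K(s,t).$$
For $d>0$, it gives
$$B_N(s,t)\to-C_*\,\frac{q^{3d/4}\vartheta_{s+1}\vartheta_t-q^{d/4}\vartheta_s\vartheta_{t+1}}{1-q^d}=\mathcal K(s,t).$$

For $d=0$, fix the parity of $N$. By (15), $p_n=(-1)^nh+h_n$ for a constant $h$ and a summable sequence $h_n$. Identity $(*)$ says that $h/2+\sum_nh_n=\frac12$. Therefore
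$$B_N(t,t)=\sum_{n<N}p_n=\frac12-\frac{p_N}2+o(1)\to\frac{1+C_*\vartheta_t\vartheta_{t+1}}2.$$
This proves convergence to (3).

It remains to compare with [KP]. Applying theta quasi-periodicity to their definition of $\mathcal F$ gives
$$\mathcal F_{n/2}(x)/\|\mathcal F_{n/2}\|_{\ell^2(\mathbb Z)}=\pm(-1)^{2x}e_n(x+\alpha),$$
with a sign independent of $x$. At the isolated values of $\kappa$ where their normalization is singular, their series is understood by continuity.

With $u_0=\alpha+\frac12$, the square-root prefactor in [KP, (1.8)] equals $q^{(t-1-s)/4}\big(w(u_s)w(u_{t-1})\big)^{-1/2}$. Substituting, their $M$-th regularized partial sum is exactly $B_{2M+2}(s,t)$ for $s\ge t$. It therefore converges to $\mathcal K(s,t)$.

Formula (3) shows that $\mathcal K$ is symmetric, that $\mathcal K(s+2,t+2)=\mathcal K(s,t)$, and that $\mathcal K(0,0)+\mathcal K(1,1)=1$.

Finally, take hexagons in which $T$, $t_0-t_l$ and $t_r-t_0$ are all of order $N$. Move the origin to $(t_0,(t_0+S-N)/2)$, and subtract $\frac N2\log(1/q)$ from $U_t$. Then (H1)–(H4) hold with
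$$m_t=\lfloor t/2\rfloor,\qquad a=b=\log(1/q),\qquad\rho=\tfrac12,\qquad\theta=-\alpha.$$
So the process with kernel $\mathcal K$ is the complement of the corresponding barcode $\mathcal B$. By Theorem 2(d), it is invariant under no odd shift. This completes the proof of Theorem 3 and of the conjecture. ∎
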